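\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{case1}{Case 1}
\newtheorem*{case2}{Case 2}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\varep}{\varepsilon}
\newcommand{\fin}{\mathrm{FIN}}
\DeclareMathOperator{\supp}{supp}
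\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A sharp form of the infinite-dimensional $\mathrm{FIN}_{\pm k}$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gowers' $\fin_{\pm k}$ theorem and its infinite-dimensional version, due to Kawach, permit an error of $1$ in every coordinate. We show that it suffices to add $1$ to a set of negative coordinates whose size grows as slowly as we please. At the same time, the tetris operation may be replaced by all maps which send symmetric intervals onto symmetric intervals, and the theorem may be parametrized by a sequence of perfect sets. No further coordinate-wise operation can be allowed, and the number of altered coordinates cannot be bounded. We also prove that the theorem with its original error holds for all colourings with the property of Baire in the Ellentuck topology, while the sharp form does not.
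\end{abstract}

\maketitle

\section{Introduction}
Gowers \cite{G} proved that a uniformly continuous real-valued function on the unit sphere of $c_0$ is almost constant on the sphere of some infinite-dimensional subspace. His paper contains two Ramsey theorems: an exact one for a discretization $\fin_k$ of the positive part of the sphere, and an approximate one for a discretization $\fin_{\pm k}$ of the whole sphere. Some error is unavoidable in the second, as one sees by colouring a vector with the sign of its first non-zero coordinate. In this paper we determine how many coordinates have to be altered, and which operations can then be applied to the vectors (Theorems \ref{main} and \ref{sharp} below).

We begin with notation. Write $\omega=\{0,1,\dots\}$ and $\N=\omega\setminus\{0\}$, identify $r\in\omega$ with $\{0,\dots,r-1\}$, and put $I_j:=\{0,\pm1,\dots,\pm j\}$. For $k\in\N$, the set $\fin_{\pm k}$ consists of the finitely supported $p:\omega\to I_k$ with $\|p\|=k$, where $\|\cdot\|$ is the supremum norm. Its non-negative members form $\fin_k$. We write $p<q$ if each point of $\supp p$ precedes each point of $\supp q$, and a $<$-increasing sequence is a \emph{block sequence}. The set $\fin_{\pm k}^{[\infty]}$ of infinite block sequences in $\fin_{\pm k}$ carries the \emph{metrizable topology}, which it inherits from the countable power of the discrete set $\fin_{\pm k}$. For $P=(p_n)$ and $Q=(q_n)$ we put $\|P-Q\|:=\sup_n\|p_n-q_n\|$. A finite colouring of a topological space is \emph{Souslin measurable} if its colour classes lie in the least field of sets containing the open sets and closed under the Souslin operation.

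A map $f:I_k\to I_k$ with $f(0)=0$ acts on vectors by $f(p):=f\circ p$. Given a family $\F$ of such maps containing the zero map, and given $P\in\fin_{\pm k}^{[\infty]}$, let
$$\langle P\rangle_\F:=\{f_0(p_0)+\dots+f_m(p_m): m<\omega,\ f_0,\dots,f_m\in\F\}\cap\fin_{\pm k},$$
and let $\langle P\rangle_\F^{[\infty]}$ be the set of infinite block sequences in $\langle P\rangle_\F$. The classical choice is $\TT_k:=\{\pm T^j:0\le j\le k\}$, where $T(t):=t-\sgn t$ is the \emph{tetris operation}. For this family we write $\langle P\rangle_{\pm k}$, and $Q\le P$ means $Q\in\langle P\rangle_{\pm k}^{[\infty]}$. The following is the main result of \cite{K1}. Gowers' $\fin_{\pm k}$ theorem is the case in which the colour depends only on the first term.

\begin{thm}[Kawach]\label{kawach}
Let $k,r\in\N$ and let $c:\fin_{\pm k}^{[\infty]}\to r$ be Souslin measurable. Then there are $i<r$ and $P\in\fin_{\pm k}^{[\infty]}$ such that for each $Q\le P$ there is $Q'$ with $c(Q')=i$ and $\|Q-Q'\|\le1$.
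\end{thm}

Kawach later parametrized this theorem by a sequence of perfect sets \cite{K2}. Related results for analytic sets of normalized block sequences are due to Gowers \cite[Section 6]{G2} and, in an abstract setting, to de Rancourt \cite{dR}. In these results every coordinate may be perturbed. On the exact side, the infinite-dimensional $\fin_k$ theorem is due to Todorcevic \cite{T}. Lupini \cite{L}, answering a question of Barto\v{s}ov\'a and Kwiatkowska, showed that the powers of $T$ in Gowers' $\fin_k$ theorem can be replaced by all non-decreasing surjections $k+1\to m+1$, $m\le k$. Our strengthening of Theorem \ref{kawach} uses the next two notions.

\begin{defi}
A map $f:I_k\to I_k$ is \emph{admissible} if for each $0\le j\le k$ there is $m$ with $f(I_j)=I_m$. The set of admissible maps on $I_k$ is denoted by $\F_k$.
\end{defi}

Thus $\F_k$ contains $\TT_k$, the odd extensions of Lupini's operations, and the maps which exchange $j$ and $-j$ for an arbitrary set of levels $j$. An admissible map need not be odd, monotone or $1$-Lipschitz.

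\begin{defi}
A vector $q'$ is a \emph{correction} of $q$ if it is obtained by adding $1$ to some of the negative coordinates of $q$. In this situation put, for $t\ne0$ and $j\ge1$,
$$N_t(q):=|\{n:q(n)=t\}|,\qquad D_j(q,q'):=|\{n:q(n)=-j\ne q'(n)\}|.$$
Given $g:\omega\to\omega$, the correction $q'$ is a \emph{$g$-correction} if $D_j(q,q')\le g(N_{-j}(q))$ for all $j\ge1$. Both notions are applied to sequences term by term.
\end{defi}

\begin{thm}\label{main}
Let $k,r\in\N$, let $g:\omega\to\omega$ be non-decreasing and unbounded, and let $c:\fin_{\pm k}^{[\infty]}\times(2^\omega)^\omega\to r$ be Souslin measurable. Then there are $i<r$, $P\in\fin_{\pm k}^{[\infty]}$ and non-empty perfect sets $K_l\subseteq2^\omega$ $(l<\omega)$ such that every $Q\in\langle P\rangle_{\F_k}^{[\infty]}$ has a $g$-correction $Q'\in\fin_{\pm k}^{[\infty]}$ with
$$\{Q'\}\times\prod_{l<\omega}K_l\subseteq c^{-1}\{i\}.$$
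\end{thm}

This contains Theorem \ref{kawach} and its parametrized version. Since a correction preserves the positive part of a vector, it also contains the exact theorems (Corollary \ref{exact}). As far as we know, the bound on the number of altered coordinates is new even for colourings of single vectors and the family $\TT_k$. The next result shows that neither this bound nor the family $\F_k$ can be improved.

\begin{thm}\label{sharp} Let $k\in\N$.
\begin{enumerate}[(a)]
\item Suppose $f:I_k\to I_k$ fixes $0$ and is not admissible. Then Theorem \ref{main} fails with $\TT_k\cup\{f\}$ in place of $\F_k$, for $g(n)=\lfloor n/100\rfloor$ and a colouring which depends only on the first vector.
\item For each $1\le j\le k$ there is $c:\fin_{\pm k}\to2$ with the following property. For all $P\in\fin_{\pm k}^{[\infty]}$, $i<2$ and $C<\omega$ there is $q\in\langle P\rangle_{\pm k}$ such that every $q'\in c^{-1}\{i\}$ with $\|q-q'\|\le1$ (and with $\supp q'\subseteq\supp q$, if $j=1$) satisfies
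$$\bigl|\{n:\{|q(n)|,|q'(n)|\}=\{j-1,j\}\}\bigr|>C.$$
\end{enumerate}
\end{thm}

In particular, each of the $k$ moves $-j\mapsto-j+1$ is needed, and is needed an unbounded number of times.

It remains to consider the hypothesis on the colouring. For a finite block sequence $a$ and an infinite one $P$, let $[a,P]$ be the set of all block sequences of the form $a^\frown Q$ with $Q\le P$. These sets form a base for the \emph{Ellentuck topology}. Call a colouring \emph{Baire measurable} if its colour classes have the property of Baire in this topology. Every Souslin measurable colouring is Baire measurable. For the exact theorems this is the optimal hypothesis \cite{T}, but the proof of that fact uses a pigeonhole principle which $\fin_{\pm k}$ lacks.

\begin{thm}\label{baire} Let $k,r\in\N$.
\begin{enumerate}[(a)]
\item Let $c:\fin_{\pm k}^{[\infty]}\to r$ be Baire measurable. For every $[a,P]$ there are $i<r$ and $P'\le P$ such that for each $Q\in[a,P']$ there is $Q'\in[a,P]$ with $c(Q')=i$ and $\|Q-Q'\|\le1$.
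\item Let $g(n)=\lfloor\sqrt n\rfloor$. There is a Baire measurable $c:\fin_{\pm k}^{[\infty]}\to2$ such that, for all $P$ and $i<2$, some $Q\le P$ has no $g$-correction of colour $i$.
\end{enumerate}
\end{thm}

Several ingredients of the proofs are borrowed. The use of $\U$-trees and the coding of perfect sets by additional letters come from \cite{T,K1,K2}. Chains of idempotents which are coherent under rigid surjections were constructed, for variable words, by Carlson, Hindman and Strauss \cite{CHS}, and the partial sums in Lemma \ref{chain} are used as in \cite{L}. The observation that an alternating vector is close to a shift of its negative underlies the reductions of the signed theorem to the positive one in \cite{O,Ty}. Dual Ramsey theory is applied to oscillation stability in \cite{BRHK}. The main new step is Lemma \ref{absorb}.

Section 2 introduces a relation between ultrafilters which expresses that one is obtained from the other by sparse corrections. In Section 3 we construct the ultrafilters we need, and in Section 4 we deduce Theorem \ref{main} and two corollaries. Theorems \ref{sharp} and \ref{baire} are proved in Sections 5 and 6.

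\section{Ultrafilters on words and sparse corrections}
Throughout Sections 2--4 we fix a non-decreasing unbounded $g:\omega\to\omega$ and a non-principal ultrafilter $\mathfrak u$ on $\omega$.

Let $\Lambda=\{\lambda_l:l<\omega\}$ be a set of new letters, whose only purpose is to code the perfect sets. A \emph{word} is a function $w:\omega\to\mathbb Z\cup\Lambda$ which is $0$ at all but finitely many points. Let $\bar w$ be the result of replacing all letters from $\Lambda$ by $0$, and let $\|w\|:=\|\bar w\|$. Write $S$ for the set of words and $S_m:=\{w:\|w\|\le m\}$. The sum $w+w'$ is defined when $w<w'$, which holds vacuously if either word is zero. Corrections and admissible maps are applied to words by leaving the letters from $\Lambda$ untouched.

We write $(\U w)\,\varphi(w)$ for $\{w:\varphi(w)\}\in\U$. An ultrafilter $\U$ on $S$ is \emph{cofinite} if $(\U w)\,v<w$ for each $v\in S$. The cofinite ultrafilters form a compact Hausdorff space $\gamma S$, with an associative operation
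$$A\in\U+\V\iff(\U v)(\V w)\ v+w\in A$$
which is continuous in $\U$. By a \emph{compact semigroup} we mean a non-empty structure of this kind. The members of $\gamma S$ which contain $S_m$ form a closed subsemigroup $\gamma S_m$. We use the following standard facts; see \cite[Chapters 1 and 2]{HS} and \cite[Chapter 2]{T}. A compact semigroup $H$ has a smallest two-sided ideal, and this ideal contains an idempotent. If $x$ and $y$ belong to it, then $x+H$ is a minimal right ideal containing $x$, $H+y$ is a minimal left ideal containing $y$, and their intersection contains an idempotent $u$. Consequently $u+x=x$ and $y+u=y$.

For $t\in\mathbb Z\cup\Lambda$, let $\e_t\in\gamma S$ be the image of $\mathfrak u$ under the map sending $n$ to the word with value $t$ at $n$ and $0$ elsewhere. Note that $\e_0$ is the identity of $\gamma S$.

The \emph{height} of $f\in\F_n$ is the number $h(f)$ with $f(I_n)=I_{h(f)}$. Since $I_j\setminus I_{j-1}$ has two points, either $h(f{\restriction} I_j)=h(f{\restriction} I_{j-1})$, or
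$$m:=h(f{\restriction} I_j)=h(f{\restriction} I_{j-1})+1\quad\text{and}\quad\{f(j),f(-j)\}=\{m,-m\}.$$
Each $f\in\F_n$ induces a continuous homomorphism $f:\gamma S_n\to\gamma S_{h(f)}$, and $f(\e_t)=\e_{f(t)}$ for $t\in I_n$.

The pairs $(w,w')$ in which $w'$ is a correction of $w$ are ordered by their first entries and added entry-wise. The cofinite ultrafilters on the set of these pairs again form a compact semigroup, and the two projections to $\gamma S$ are continuous homomorphisms. For such a pair put
$$\Delta_j(w,w'):=g(N_{-j}(w))-D_j(w,w').$$

\begin{defi}
For $\X,\V\in\gamma S_m$, write $\X\to_m\V$ if there is a cofinite ultrafilter $\W$ on the set of pairs above, with projections $\X$ and $\V$, such that $\lim_\W\Delta_j=\infty$ for all $1\le j\le m$. We call $\W$ a \emph{witness}.
\end{defi}

\begin{lem}\label{rules}
\begin{enumerate}[(i)]
\item The relation $\to_m$ is closed in $\gamma S_m\times\gamma S_m$.
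\item If $\X\to_m\V$ and $\X'\to_{m'}\V'$, then $\X+\X'\to_{\max(m,m')}\V+\V'$.
\item Suppose $\X\to_m\V$ and $t\in I_m$, and either $t'=t$ or $t'=t+1\le0$. Then $\X+\e_t\to_m\V+\e_{t'}$ and $\e_t+\X\to_m\e_{t'}+\V$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition $\lim_\W\Delta_j=\infty$ says that $\{\Delta_j\ge M\}\in\W$ for all $M$, so it is closed. Hence the witnesses form a compact set, which gives (i).

As $g$ is non-decreasing, any pairs $x<y$ satisfy
$$\Delta_j(x+y)\ge\max\{\Delta_j(y)-D_j(x),\ \Delta_j(x)-D_j(y)\}.$$
Therefore $\Delta_j$ tends to infinity along $\W+\W'$ if it does so along $\W'$. The same conclusion holds if it does so along $\W$ and $D_j$ is bounded on a member of $\W'$. For (ii), add the two witnesses, and use the first observation when $j\le m'$ and the second when $m'<j\le m$. For (iii), combine the witness with the ultrafilter which changes $t$ to $t'$ at a single position, chosen according to $\mathfrak u$.
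\end{proof}

Two distinct words are \emph{$l$-twins} if they become equal when $\lambda_l$ is replaced by $0$.

\begin{lem}\label{twins}
There is an idempotent $\Z\in\gamma S_0$ each of whose members contains a pair of $l$-twins for every $l<\omega$.
\end{lem}

\begin{proof}
Let $J_l$ be the set of $\U\in\gamma S_0$ all of whose members contain $l$-twins. It is closed and contains $\e_{\lambda_l}$. It is a two-sided ideal, because adding a common word on either side of two twins produces twins. So the sets $J_l$ have the finite intersection property, and $\bigcap_lJ_l$ is a compact semigroup. Take an idempotent in it.
\end{proof}

We fix such a $\Z$. Finally, let $\U$ be a non-principal ultrafilter on a countable set $D$. By a \emph{$\U$-tree} we mean a non-empty $U\subseteq D^{<\omega}$, closed under initial segments, such that $U_s:=\{w:s^\frown w\in U\}\in\U$ for all $s\in U$. The next statement is a consequence of Todorcevic's ultra-Ellentuck theorem \cite[Chapter 7.2]{T}; compare \cite[Section 2]{K1}.

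\begin{thm}[Todorcevic]\label{ultra}
Every finite Souslin measurable colouring of $D^\omega$ is constant on the set $[U]$ of infinite branches of some $\U$-tree $U$.
\end{thm}

\section{Absorbing negative letters}
The \emph{trace} of $f\in\F_n$ is the function $\tau$ on $\{0,\dots,n\}$ such that $\tau(j)$ is the sequence, of length at most $2$, obtained from $(f(j),f(-j))$ by removing the non-positive entries. The trace determines the heights of all the restrictions $f{\restriction} I_j$. We first construct an ultrafilter whose image under $f$ can be corrected to an ultrafilter depending only on the trace of $f$.

The idea is that a long string $m,-m,\dots,m,-m$ and its negative become equal once a single letter $-m$ is removed from each. A correction cannot remove this letter, but it can raise it to $-m+1$. We therefore arrange, by induction, that the material between consecutive letters is able to absorb a stray negative letter. In the next lemma and its proof, sums in $\gamma S$ are written by juxtaposition and repeated sums as powers.

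\begin{lem}\label{absorb}
For each $n<\omega$ there are $\X_n\in\gamma S_n$ and ultrafilters $\V_\tau\in\gamma S$, indexed by the traces of the members of $\F_n$, such that:
\begin{enumerate}
\item $\V_\tau=\Z$ if $\tau$ is the trace of the zero map.
\item Suppose $f\in\F_n$ has trace $\tau$ and height $m$. Let $l\ge0$ and $t_1,\dots,t_l\in\{-m,\dots,0\}$. Then there are $\A_0,\dots,\A_l$ such that $f(\X_n)\to_m\A_i$ for all $i\le l$ and
$$\A_0\,\e_{t_1}\A_1\cdots\e_{t_l}\A_l=\V_\tau.$$
\end{enumerate}
In particular, $f(\X_n)\to_m\V_\tau$.
\end{lem}

\begin{proof}
For $n=0$ let both ultrafilters be $\Z$. Suppose $n\ge1$ and the lemma holds for $n-1$. Put $\X:=\X_{n-1}$ and, for $a\in\N$,
$$\B_a:=\X(\e_n\X\e_{-n}\X)^a.$$
Let $f\in\F_n$ have trace $\tau$ and height $m$. Let $m'$ be the height of $f{\restriction} I_{n-1}$ and let $\LL:=\V_{\tau\restriction n}$ be the ultrafilter attached to the trace of that restriction. We define an ultrafilter $\B_{a,\tau}$, which depends only on $a$ and $\tau$.

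\begin{case1} $m=m'$. If $\tau(n)=(\alpha_1,\dots,\alpha_d)$, put $\B_{a,\tau}:=\LL(\e_{\alpha_1}\LL\cdots\e_{\alpha_d}\LL)^a$. For $d=0$ this means $\B_{a,\tau}=\LL$. \end{case1}

\begin{case2} $m=m'+1$. Put $\B_{a,\tau}:=\LL\e_m\LL(\e_{-m}\LL\e_m\LL)^{a-1}$. \end{case2}

With $\Y:=f(\X)$ we have
$$f(\B_a)=\Y(\e_{f(n)}\Y\e_{f(-n)}\Y)^a.$$
A \emph{rewriting} of $f(\B_a)$ is an ultrafilter obtained from this expression as follows: each copy of $\Y$ is replaced by some $\A$ with $\Y\to_{m'}\A$, possibly a different one for each copy, and some of the letters $\e_t$ with $t<0$ are \emph{raised} to $\e_{t+1}$. Applying parts (ii) and (iii) of Lemma \ref{rules} one term at a time, we see that every rewriting $\RR$ of $f(\B_a)$ satisfies
\begin{equation}\label{attach}
\CC\to_m\CC'\quad\Longrightarrow\quad f(\B_a)\,\CC\to_m\RR\,\CC'\ \text{ and }\ \CC f(\B_a)\to_m\CC'\RR.
\end{equation}

The inductive hypothesis will be used in the following way. In an expression $\Y\e_{u_1}\Y\cdots\e_{u_l}\Y$, select any set of letters with $-m'\le u_i\le0$, and let $v_1,\dots,v_d$ list the other letters. Apply (2) to each of the $d+1$ stretches into which the unselected letters divide the expression. This replaces each $\Y$ by some $\A$ with $\Y\to_{m'}\A$, alters no letter, and gives the expression the value $\LL\e_{v_1}\LL\cdots\e_{v_d}\LL$. We say that the selected letters have been \emph{absorbed}.

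\begin{claim1}
$\B_{a,\tau}$ is a rewriting of $f(\B_a)$. Moreover, for each $t\in\{-m,\dots,0\}$ there are rewritings $\RR,\RR'$ of $f(\B_1)$ with $\RR\,\e_t\RR'=\B_{2,\tau}$.
\end{claim1}

In Case 1 both assertions follow by absorbing all non-positive letters, including $t$. In Case 2 the $2a$ letters of $f(\B_a)$ alternate between $m$ and $-m$, so exactly one of the two outermost letters is $-m$. Raise that letter to $-m'$ and absorb it. The result is $\B_{a,\tau}$. Next, the letters of $f(\B_1)\e_tf(\B_1)$ are
$$m,\,-m,\,t,\,m,\,-m\qquad\text{or}\qquad -m,\,m,\,t,\,-m,\,m.$$
If $t>-m$, raise the outermost $-m$ and absorb it together with $t$. If $t=-m$, keep $t$, and raise and absorb the other two negative letters. In both situations $t$ has not been raised and the remaining letters are $m,-m,m$. This proves Claim 1.

Let $G$ be the set of all tuples $(\CC,(\CC_\tau)_\tau)$ of members of $\gamma S_n$ such that $\CC_\tau=\Z$ for the trace of the zero map, and $f(\CC)\to_{h(f)}\CC_\tau$ whenever $f\in\F_n$ has trace $\tau$. It is compact by Lemma \ref{rules}(i).

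\begin{claim2}
The limit of $(\B_a,(\B_{a,\tau})_\tau)$ along $\mathfrak u$ belongs to $G$.
\end{claim2}

For the zero map we have $\B_{a,\tau}=\Z$ for all $a$. Now fix any $f$. In Case 1, Claim 1 and Lemma \ref{rules} give $f(\B_a)\to_m\B_{a,\tau}$, and this passes to the limit. In Case 2, consider the rewriting of $f(\B_a)$ described above. Let $\W_a$ be the sum, in order, of the witnesses for the copies of $\Y$ and of the one-position ultrafilters on pairs corresponding to the letters. Its projections are $f(\B_a)$ and $\B_{a,\tau}$. Its last summand witnesses an instance of $\to_{m-1}$, so $\lim_{\W_a}\Delta_j=\infty$ for $1\le j<m$. Since $\Y\in\gamma S_{m-1}$, we have $N_{-m}=a$ and $D_m=1$, hence $\Delta_m=g(a)-1$, on a member of $\W_a$. As $g(a)\to\infty$, the limit of $\W_a$ along $\mathfrak u$ is the required witness. This proves Claim 2.

Define an operation on $G$ by
$$(\CC,(\CC_\tau)_\tau)*(\CC',(\CC'_\tau)_\tau):=\bigl(\CC\B_1\B_1\CC',\ (\CC_\tau\B_{2,\tau}\CC'_\tau)_\tau\bigr).$$
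The right-hand side lies in $G$ by Claim 1 with $t=0$, by \eqref{attach}, and by Lemma \ref{rules}(ii). The operation is associative and continuous in its first argument, so it has an idempotent $(\CC,(\CC_\tau)_\tau)$. Thus $\CC_\tau\B_{2,\tau}\CC_\tau=\CC_\tau$ for every $\tau$. Set
$$\X_n:=\B_1\CC\B_1,\qquad\V_\tau:=\B_{1,\tau}\CC_\tau\B_{1,\tau}.$$
Then (1) holds. For (2), use Claim 1 to find rewritings $\RR_i,\RR'_i$ of $f(\B_1)$ with $\RR_i\e_{t_i}\RR_i'=\B_{2,\tau}$ for $1\le i\le l$, and let $\RR_0':=\RR_{l+1}:=\B_{1,\tau}$. Put $\A_i:=\RR_i'\CC_\tau\RR_{i+1}$. Then $f(\X_n)\to_m\A_i$ by \eqref{attach}, and
\[\A_0\,\e_{t_1}\A_1\cdots\e_{t_l}\A_l=\B_{1,\tau}\,\CC_\tau(\B_{2,\tau}\CC_\tau)^l\,\B_{1,\tau}=\V_\tau.\qedhere\]
\end{proof}

We next replace the dependence on the trace by a dependence on the height alone. A surjection $\rho$ between finite linear orders is \emph{rigid} if $b\mapsto\min\rho^{-1}\{b\}$ is increasing. We use the following form of the Graham--Rothschild theorem \cite{GR}, obtained by applying the usual dual Ramsey statement $k+1$ times.

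\begin{thm}[Graham--Rothschild]\label{gr}
Let $\Sigma,\Gamma_0,\dots,\Gamma_k$ be non-empty finite linear orders and let $r\in\N$. There is $N$ with the following property. If the rigid surjections $N+1\to\Gamma_m$ are $r$-coloured for each $m\le k$, then there is a rigid surjection $\rho:N+1\to\Sigma$ such that, for rigid surjections $\varphi:\Sigma\to\Gamma_m$, the colour of $\varphi\circ\rho$ depends only on $m$.
\end{thm}

\begin{lem}\label{coherent}
For each $k\in\N$ there are $\Y\in\gamma S_k$ and $\V_0=\Z,\V_1,\dots,\V_k$ such that $f(\Y)\to_{h(f)}\V_{h(f)}$ for all $f\in\F_k$.
\end{lem}

\begin{proof}
Order $\Sigma:=I_k\times I_k$ as follows. Pairs $(u,v)$ are compared first by $\max(|u|,|v|)$. Among the pairs for which this number is $j$, the pair $(j,-j)$ comes first, and the others follow in the lexicographic order of $(|u|,|v|)$, with ties broken arbitrarily. Let $\Gamma_m$ be the set of sequences of length at most $2$ from $\{1,\dots,m\}$. The empty sequence is least, and the others are compared first by their largest entry, then by length, and then lexicographically.

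For $f\in\F_k$ of height $m$, let $\varphi_f(u,v)\in\Gamma_m$ be the result of removing the non-positive entries from $(f(u),f(v))$. We check that $\varphi_f:\Sigma\to\Gamma_m$ is a rigid surjection. For $1\le\alpha\le m$, let $j_\alpha$ be the least $j$ with $\alpha\in f(I_j)$. Then $0<j_1<\dots<j_m$ and $\{f(j_\alpha),f(-j_\alpha)\}=\{\alpha,-\alpha\}$. The least preimage of the empty sequence is $(0,0)$, and the least preimage of $(\alpha)$ is $(j_\alpha,-j_\alpha)$. Every preimage $(u,v)$ of $(\alpha,\beta)$ has $|u|\ge j_\alpha$ and $|v|\ge j_\beta$, and some preimage attains both bounds. Also $(j,-j)$ is not a preimage of $(\alpha,\beta)$ when $j=\max(j_\alpha,j_\beta)$. So the least preimage of $(\alpha,\beta)$ has $(|u|,|v|)=(j_\alpha,j_\beta)$ and comes after $(j,-j)$. The least preimages therefore occur in the order of $\Gamma_m$.

Consider the compact set of all tuples $(\Y,(\V^f)_{f\in\F_k})$ of members of $\gamma S_k$ such that $\V^0=\Z$ and $f(\Y)\to_{h(f)}\V^f$ for all $f$. We want such a tuple in which $\V^f$ depends only on $h(f)$. By compactness it suffices, given a finite partition of $S$, to find one in which the cell belonging to $\V^f$ depends only on $h(f)$.

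Take $N$ from Theorem \ref{gr}, with $r$ the number of cells, and take $\X_N$ and $(\V_\tau)$ from Lemma \ref{absorb}. If a rigid surjection $\tau:N+1\to\Gamma_m$ is the trace of a member of $\F_N$, colour it by the cell which belongs to $\V_\tau$. Otherwise colour it arbitrarily. Let $\rho:N+1\to\Sigma$ be given by Theorem \ref{gr}, and define $\sigma:I_N\to I_k$ by $(\sigma(n),\sigma(-n)):=\rho(n)$. Each $\sigma(I_n)$ is the set of entries of an initial segment of $\Sigma$, and so has the form $I_j$. Thus $\sigma\in\F_N$ and $h(\sigma)=k$. For $f\in\F_k$, the map $f\circ\sigma\in\F_N$ has height $h(f)$ and trace $\varphi_f\circ\rho$. Hence $\Y:=\sigma(\X_N)$ and $\V^f:=\V_{\varphi_f\circ\rho}$ are as required.
\end{proof}

\begin{lem}\label{chain}
For each $k\in\N$ there are an idempotent $\Y\in\gamma S_k$ and ultrafilters $\U_0=\Z,\U_1,\dots,\U_k$ such that
$$\U_m+\U_n=\U_{\max(m,n)}\quad(m,n\le k),\qquad f(\Y)\to_{h(f)}\U_{h(f)}\quad(f\in\F_k).$$
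\end{lem}

\begin{proof}
Let $H$ be the set of all $(\Y_n,\V_n)_{n\le k}\in\prod_{n\le k}(\gamma S_n)^2$ such that $\V_0=\Z$ and $f(\Y_n)\to_{h(f)}\V_{h(f)}$ for all $n\le k$ and $f\in\F_n$. It is non-empty: apply Lemma \ref{coherent}, and let $\Y_n$ be the image of the first ultrafilter given there under the truncation $t\mapsto\max(-n,\min(t,n))$. By Lemma \ref{rules}, $H$ is a compact semigroup under entry-wise addition.

Let $z=(\Y_n,\V_n)_{n\le k}$ be an idempotent in the smallest ideal of $H$, and put
\begin{align*}
x&:=(\Y_0+\dots+\Y_n,\ \V_0+\dots+\V_n)_{n\le k},\\
y&:=(\Y_n+\dots+\Y_0,\ \V_n+\dots+\V_0)_{n\le k}.
\end{align*}
If $f\in\F_n$ has height $m$, the heights $h_j$ of the maps $f{\restriction} I_j$ rise from $0$ to $m$ in steps of $0$ or $1$. Since each $\V_j$ is idempotent, Lemma \ref{rules}(ii) gives
$$f(\Y_0+\dots+\Y_n)\to_m\V_{h_0}+\dots+\V_{h_n}=\V_0+\dots+\V_m.$$
So $x\in H$, and likewise $y\in H$. As $x=x+z$ and $y=z+y$, both lie in the smallest ideal. Take an idempotent $u\in(x+H)\cap(H+y)$, so that $u+x=x$ and $y+u=y$. Write $u=(\Y_n',\U_n)_{n\le k}$ and let $\Y:=\Y_k'$.

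Suppose $m\le n$. From $u\in x+H$ we get $\U_n=\V_0+\dots+\V_m+\A$ for some $\A\in\gamma S$. From $u+x=x$ we get $\U_m+\V_0+\dots+\V_m=\V_0+\dots+\V_m$. Hence $\U_m+\U_n=\U_n$. The symmetric argument with $y$ gives $\U_n+\U_m=\U_n$.
\end{proof}

\section{The proof of Theorem \ref{main}}
Fix $\Y,\U_0,\dots,\U_k$ as in Lemma \ref{chain}. Call a word in $S_k$ \emph{full} if it takes each of the values $\pm1,\dots,\pm k$. Applying the lemma to the identity map and to its negative, we see that $\Y$ contains the set of full words. Since $\Y$ is idempotent, it also contains the set of sums $y'+y''$ of full words $y'<y''$. Corrections preserve positive values, so $\{w:\|w\|=m\}\in\U_m$ for each $m\le k$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D:=\{w\in S:\|w\|=k\}$. For a block sequence $(w_d)\in D^\omega$ put
$$\Theta((w_d)_{d<\omega}):=\bigl((\bar w_d)_{d<\omega},(x_l)_{l<\omega}\bigr)\in\fin_{\pm k}^{[\infty]}\times(2^\omega)^\omega,$$
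where $x_l(n)=1$ if and only if $w_d(n)=\lambda_l$ for some $d$. The block sequences form a closed subset of $D^\omega$, on which $\Theta$ is continuous. So $c\circ\Theta$, extended by a constant, is a Souslin measurable colouring of $D^\omega$. By Theorem \ref{ultra} it has a constant value $i$ on $[U]$ for some $\U_k$-tree $U$. Since $\U_k$ is cofinite, we may assume that $U$ consists of block sequences.

Call $(s,v)\in U\times S_k$ \emph{good} if the following two conditions hold:
\begin{itemize}
\item $(\U_mw)\ v+w\in U_s$ for every $m\le k$ with $\max(\|v\|,m)=k$;
\item if $\|v\|=k$, then $v\in U_s$.
\end{itemize}
The pair $(s,0)$ is good for each $s\in U$. The identities $\U_m+\U_n=\U_{\max(m,n)}$ show that
\begin{equation}\label{good}
(s,v)\text{ is good}\quad\Longrightarrow\quad(\U_mw)\ (s,v+w)\text{ is good}\qquad(m\le k).
\end{equation}

Fix a sequence $(l_n)_{n<\omega}$ which lists each $l<\omega$ infinitely often. We choose recursively words $y_n$, $w_{n,f}$ $(f\in\F_k)$, $z_n^0$ and $z_n^1$. At any point of the construction, let $E$ be the finite set of all sums, including $0$, of block sequences formed from the words $w_{m,f}$ and $z_m^b$ chosen so far. For $m\le k$, let $A_m$ be the set of words $w$ which lie after every member of $E$, satisfy $\|w\|=m$, and have the following property: if $(s,v)$ is good, and $v$ and all terms of $s$ belong to $E$, then $(s,v+w)$ is good. There are finitely many such pairs $(s,v)$, so $A_m\in\U_m$ by \eqref{good}.

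At stage $n$, choose $y_n$ after all the words chosen earlier, together with the words $w_{n,f}$, so that:
\begin{enumerate}[(a)]
\item $y_n$ is the sum of two full words $y'<y''$;
\item $w_{n,f}\in A_{h(f)}$, and $w_{n,f}$ is a correction of $f(y_n)$;
\item $\Delta_j(f(y_n),w_{n,f})\ge\sum_{m<n}|\supp y_m|$ for $1\le j\le h(f)$.
\end{enumerate}
To see that this is possible, fix $f$ and a witness for $f(\Y)\to_{h(f)}\U_{h(f)}$. The pairs meeting the requirements (b) and (c) form a member of the witness, so their first entries form a member of $f(\Y)$. Hence the set of $y_n$ for which a suitable $w_{n,f}$ exists belongs to $\Y$, and there are only finitely many $f$. To finish stage $n$, update $E$ and $A_0$, and use $\U_0=\Z$ to choose $l_n$-twins $z_n^0,z_n^1\in A_0$ lying after $y_n$.

Let $p_n:=\bar y_n$ and $P:=(p_n)_{n<\omega}$. For $b\in2^\omega$, let $x_l^b$ be the characteristic function of the set of positions at which one of the words $y_n$ or $z_n^{b(n)}$ has the letter $\lambda_l$. Then $x_l^b$ is a continuous injective function of $b{\restriction}\{n:l_n=l\}$. It follows that $K_l:=\{x_l^b:b\in2^\omega\}$ is perfect, and that
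$$\{(x_l^b)_{l<\omega}:b\in2^\omega\}=\prod_{l<\omega}K_l.$$

Now let $Q=(q_d)_{d<\omega}\in\langle P\rangle_{\F_k}^{[\infty]}$. If $f\in\F_k$ is non-zero, then the support of $f(p_n)$ meets the supports of both summands in (a). So whenever $p_n$ is used in $q_d$ and $p_{n'}$ is used in $q_{d+1}$, we have $n<n'$. Inserting zero maps where necessary, we find a partition of $\omega$ into consecutive finite intervals $J_0,J_1,\dots$ and maps $f_n\in\F_k$ such that
$$q_d=\sum_{n\in J_d}f_n(p_n),\qquad\max_{n\in J_d}h(f_n)=k.$$
For $b\in2^\omega$ put
$$w_d^b:=\sum_{n\in J_d}\bigl(w_{n,f_n}+z_n^{b(n)}\bigr),\qquad q_d':=\sum_{n\in J_d}\bar w_{n,f_n}.$$
Suppose $s=(w_0^b,\dots,w_{d-1}^b)\in U$. Start from the good pair $(s,0)$ and add the summands of $w_d^b$ one at a time. By the choice of the sets $A_m$, all the resulting pairs are good. Since $\|w_d^b\|=k$, we obtain $w_d^b\in U_s$. By induction $(w_d^b)_{d<\omega}\in[U]$. Thus $Q':=(q_d')_{d<\omega}$, which does not depend on $b$, satisfies $c(Q',(x_l^b)_{l<\omega})=i$ for every $b$.

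By (b), $q_d'$ is a correction of $q_d$. Fix $1\le j\le k$ and let $n$ be the last element of $J_d$ with $h(f_n)\ge j$. The later summands of $q_d$ do not take the value $-j$. So (c) gives
$$D_j(q_d,q_d')\le\sum_{m<n}|\supp y_m|+D_j(f_n(y_n),w_{n,f_n})\le g\bigl(N_{-j}(f_n(y_n))\bigr)\le g\bigl(N_{-j}(q_d)\bigr).$$
Hence $Q'$ is a $g$-correction of $Q$.
\end{proof}

The first consequence is that the error in Gowers' theorem can be controlled in $\ell_\infty$ and in $\ell_1$ at once.

\begin{cor}
Let $g:\omega\to\omega$ be non-decreasing and unbounded, and let $c:\fin_{\pm k}\to r$. There are $i<r$ and $P\in\fin_{\pm k}^{[\infty]}$ such that for each $q\in\langle P\rangle_{\F_k}$ there is $q'\in c^{-1}\{i\}$, with the same positive part as $q$, satisfying
$$\|q-q'\|\le1\quad\text{and}\quad\|q-q'\|_1\le g(|\supp q|).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the function $\lfloor g/k\rfloor$ and the colouring $(Q,x)\mapsto c(q_0)$.
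\end{proof}

The second contains the infinite-dimensional $\fin_k$ theorem of \cite{T} and its parametrized version from \cite{K2}, and allows all the operations of \cite{L}.

\begin{cor}\label{exact}
For every finite Souslin measurable colouring $c$ of $\fin_k^{[\infty]}\times(2^\omega)^\omega$ there are a block sequence $(b_n)$ in $\fin_k$ and non-empty perfect sets $K_l$ such that $c$ is constant on $\mathcal S\times\prod_lK_l$. Here $\mathcal S$ is the set of infinite block sequences in $\fin_k$ whose terms are finite sums $\sum_n\rho_n\circ b_n$, each $\rho_n$ being a rigid surjection of $k+1$ onto some $m+1$.
\end{cor}

\begin{proof}
Let $Q^+$ be the sequence of positive parts of the terms of $Q$. Colour $(Q,x)$ by $c(Q^+,x)$ if $Q^+\in\fin_k^{[\infty]}$, and by $0$ otherwise. Take $P$ and $(K_l)$ from the proof of Theorem \ref{main} and let $b_n:=p_n^+$. By (a), successive terms of a member of $\mathcal S$ use successive sets of indices $n$. The odd extension $f$ of a rigid surjection $\rho$ is admissible, and $f(p_n)^+=\rho\circ b_n$. So each member of $\mathcal S$ equals $Q^+$ for some $Q\in\langle P\rangle_{\F_k}^{[\infty]}$. Finally, all corrections of $Q$ have the same positive part as $Q$.
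\end{proof}

\section{The proof of Theorem \ref{sharp}}
For $j\ge1$ let $M_j(q):=|\{n:|q(n)|\ge j\}|$.

\begin{proof}[Proof of (a)]
Let $\delta:=1/100$. For $q\in\fin_{\pm k}$ and $t\in I_k\setminus\{0\}$ put $\alpha_t(q):=N_t(q)/M_{|t|}(q)$. Colour a sequence $Q$ by the tuple $(\lfloor\alpha_t(q_0)/\delta\rfloor)_t$. Suppose $P$ satisfies the conclusion of Theorem \ref{main} for this colouring and the family $\F:=\TT_k\cup\{f\}$.

A $g$-correction of $q$ changes $N_t$ by at most $\delta M_{|t|}(q)$ and lowers $M_{|t|}$ by at most the same amount. So it changes $\alpha_t$ by at most $2\delta$. Each member of $\langle P\rangle_\F$ begins a sequence in $\langle P\rangle_\F^{[\infty]}$, and therefore any two values of $\alpha_t$ on $\langle P\rangle_\F$ differ by at most $5\delta$.

Fix $1\le j\le k$. For large $L$, the vector $q=p_0+\sum_{n=1}^LT^{k-j}(p_n)$ satisfies $\alpha_j(q)+\alpha_{-j}(q)\ge1-\delta$. Since $\alpha_{-j}(q)=\alpha_j(-q)$, both summands are at least $1/2-3\delta$. Consequently
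\begin{equation}\label{freq}
\alpha_t(q)\ge1/2-8\delta=0.42\qquad\text{for all }q\in\langle P\rangle_\F\text{ and }t\in I_k\setminus\{0\}.
\end{equation}

Now let $j\ge1$ be least such that $f(I_j)$ is not a symmetric interval, and write $f(I_{j-1})=I_m$, where $m<j$. Then one of $f(j),f(-j)$ lies outside $I_m$, and some $t\in\{m+1,-m-1\}$ is not in $f(I_j)$. Applying \eqref{freq} to $p_n$ gives
$$N_t(f(p_n))\le M_{j+1}(p_n)\le0.16\,M_j(p_n),\qquad M_{m+1}(f(p_n))\ge0.42\,M_j(p_n).$$
Hence
$$\limsup_{L\to\infty}\alpha_t\Bigl(p_0+\sum_{n=1}^Lf(p_n)\Bigr)\le\frac{16}{42}<0.42,$$
which contradicts \eqref{freq}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\Pi(q):=\{n:|q(n)|\ge j\}$, and let $\osc(q)$ be the number of sign changes of $q$ between consecutive points of $\Pi(q)$. Let $c(q)$ be the coefficient of $2^{\min\Pi(q)}$ in the binary expansion of $\osc(q)$.

Given $P$ and $C$, choose $u\in\langle P\rangle_{\pm k}$ such that $|\Pi(u)|>C$ and $n_0:=\min\supp u$ satisfies $2^{n_0}>4C$. Put $n_1:=\max\supp u$ and $L:=2^{n_1+1}$. Form $q$ by adding to $u$ a further $L$ terms of $P$, lying after $u$, each with a sign. The signs decide independently whether each of the $L$ junctions is a sign change. So we can arrange that, modulo $L$, $\osc(q)\equiv L-1-2C$ if $i=0$, and $\osc(q)\equiv2C$ if $i=1$.

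Let $q'\in\fin_{\pm k}$ satisfy $\|q-q'\|\le1$, with $\supp q'\subseteq\supp q$ if $j=1$, and suppose the set displayed in (b) has at most $C$ elements. That set is $\Pi(q)\triangle\Pi(q')$, and the signs of $q$ and $q'$ agree on $\Pi(q)\cap\Pi(q')$. Thus $|\osc(q)-\osc(q')|\le2C$. Also $\Pi(q')$ is contained in $\supp q$ and meets $\Pi(u)$, so $n_0\le\min\Pi(q')\le n_1$.

If $i=1$, the residue of $\osc(q')$ modulo $L$ lies between $0$ and $4C$, so its binary digits in places $n_0,\dots,n_1$ are all $0$. If $i=0$, the residue lies between $L-1-4C$ and $L-1$, and these digits are all $1$. In either case $c(q')\ne i$.
\end{proof}

\section{The proof of Theorem \ref{baire}}
In this section topological terms refer to the Ellentuck topology unless the metrizable one is named. The Ellentuck topology makes $\fin_{\pm k}^{[\infty]}$ a Baire space. Indeed, the sets $[a,P]$ are closed in the metrizable topology, so a decreasing sequence of them whose stems $a$ increase in length has non-empty intersection.

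\begin{proof}[Proof of (a)]
We may assume that $P$ lies after $a$. Choose open sets $O_0,\dots,O_{r-1}$ and dense open sets $O_l$ $(l\ge r)$ such that, with $G:=\bigcap_{l\ge r}O_l$, we have $c^{-1}\{i\}\cap G=O_i\cap G$ for all $i<r$.

We first make these sets Borel by a fusion argument. Construct $P\ge P_0\ge P_1\ge\cdots$ so that $P_{n+1}$ lies after the first term $p_n^*$ of $P_n$, and so that the following holds for all $l\le n$ and all finite block sequences $b$ in the $\TT_k$-span of $p_0^*,\dots,p_{n-1}^*$:
$$\text{if }[a^\frown b,R]\subseteq O_l\text{ for some }R\le P_n,\text{ then }[a^\frown b,P_n]\subseteq O_l.$$
Each stage requires only finitely many refinements. Let $P^*:=(p_n^*)_{n<\omega}$.

Suppose $Q\le P^*$ and $a^\frown Q\in O_l$. Take an initial segment $b$ of $Q$, of length greater than $l$, with $[a^\frown b,Q]\subseteq O_l$. Let $p_{n-1}^*$ be the last term of $P^*$ used in $b$. Then $n>l$, and every member of $\langle P^*\rangle_{\pm k}$ lying after $b$ belongs to $\langle P_n\rangle_{\pm k}$. Taking for $R$ the part of $Q$ after $b$, we get $[a^\frown b,P^*]\subseteq[a^\frown b,P_n]\subseteq O_l$. Thus $O_l\cap[a,P^*]$ is relatively open in $[a,P^*]$ for the metrizable topology.

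For $x\in\fin_{\pm k}$ put
$$\theta(x):=\sum_n\sgn(x(n))\,T^{k-|x(n)|}(p_n^*).$$
This is a $1$-Lipschitz bijection onto $\langle P^*\rangle_{\pm k}$ which preserves and reflects the order $<$ and membership in $\TT_k$-spans. Apply $\theta$ to sequences term by term. For $i<r$, the set
$$B_i:=\{X\in\fin_{\pm k}^{[\infty]}:a^\frown\theta(X)\in O_i\cap G\}$$
is Borel in the metrizable topology. Hence the set $C_i$ of all $X'\in\fin_{\pm k}^{[\infty]}$ which are corrections of members of $B_i$ is analytic. Colour $X'$ by the least $i<r$ with $X'\in C_i$, and by $r$ if there is none. By Theorem \ref{main} there are $i\le r$ and $Y\in\fin_{\pm k}^{[\infty]}$ such that every $X\le Y$ has a correction of colour $i$. Put $P':=\theta(Y)$, so that $[a,P']=\{a^\frown\theta(X):X\le Y\}$.

Since $G$ meets $[a,P']$, some $X\le Y$ belongs to one of $B_0,\dots,B_{r-1}$. No correction of this $X$ has colour $r$, so $i<r$. Now let $X\le Y$ be arbitrary. It has a correction $X'$ which is also a correction of some $X''\in B_i$. All coordinates of $X'-X$ and of $X'-X''$ are $0$ or $1$, so $\|X-X''\|\le1$. Therefore $a^\frown\theta(X)$ is within distance $1$ of $a^\frown\theta(X'')\in[a,P]\cap c^{-1}\{i\}$.
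\end{proof}

\begin{proof}[Proof of (b)]
For $q\in\fin_{\pm k}$ let $\nu(q):=T^{k-1}(q)/M_k(q)$, a unit vector of $\ell_1$. Say that a block sequence $Q=(q_n)$ \emph{follows} $R=(r_m)$ if
$$\lim_{n\to\infty}\ \inf_m\|\nu(q_n)-\nu(r_m)\|_1=0.$$
Since $\|\nu(r_m)+\nu(r_{m'})\|_1=2$ for all $m,m'$, the sequences $Q$ and $-Q$ cannot both follow $R$. Well-order $\fin_{\pm k}^{[\infty]}$, and let $R(Q)$ be the least sequence which is followed by a subsequence of $Q$ or of $-Q$. Here ``subsequence'' has its ordinary meaning. Put
$$\mathcal N:=\{Q:Q\text{ follows }R(Q)\}.$$
As $R(Q)=R(-Q)$, the sets $\mathcal N$ and $-\mathcal N$ are disjoint.

Call $P$ \emph{fast} if $M_k(p_n)\ge n\sum_{m<n}M_k(p_m)$ for all $n$. Every block sequence has a fast one below it, and subsequences and negatives of fast sequences are fast. Moreover, if a subsequence $P'$ of $P$ or of $-P$ follows $R(P)$, then $R(P')=R(P)$ by minimality, and so $P'\in\mathcal N$. Hence below every block sequence there is a fast member of $\mathcal N$.

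We claim that $\mathcal N$ is meager. Let $P\in\mathcal N$ be fast. For $q\in\langle P\rangle_{\pm k}$, let $\varep(q)p_{m(q)}$, with $\varep(q)=\pm1$, be the last summand of $q$ of norm $k$. For every $a^\frown Q\in[a,P]$, fastness gives
$$\|\nu(q_n)-\varep(q_n)\nu(p_{m(q_n)})\|_1\to0.$$
So any sequence followed by a subsequence of $Q$ or $-Q$ is followed by a subsequence of $P$ or $-P$. Also, a subsequence of $Q$ or $-Q$ follows $R(P)$. Thus $R(a^\frown Q)=R(P)$, and $a^\frown Q\in\mathcal N$ if and only if $\varep(q_n)=1$ for all large $n$. For each $n_0$, the condition that $\varep(q_n)=1$ for all $n\ge n_0$ defines a nowhere dense subset of $[a,P]$, since any stem can be extended so as to violate it. Hence $\mathcal N\cap[a,P]$ is meager. Every non-empty open set contains such a set $[a,P]$, so a maximal disjoint family of them has dense union. It follows that $\mathcal N$ is meager.

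Let $c$ be the characteristic function of $\mathcal N$, which is therefore Baire measurable. Given $P$, take a fast $Q\le P$ in $\mathcal N$. If $Q'\in\fin_{\pm k}^{[\infty]}$ is a $g$-correction of $Q$, then
$$\|\nu(q_n)-\nu(q_n')\|_1\le2M_k(q_n)^{-1/2}\to0,$$
so $R(Q')=R(Q)$ and $Q'\in\mathcal N$. In the same way, every $g$-correction of $-Q$ in $\fin_{\pm k}^{[\infty]}$ lies in $-\mathcal N$. Thus $Q$ has no $g$-correction of colour $0$, and $-Q$ has none of colour $1$.
\end{proof}

\end{document}
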